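# Phase transformation kinetics without phantoms for concave growth laws: exact solution in one dimension and two-term asymptotic law in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Kolmogorov-Johnson-Mehl-Avrami (KJMA) formula fails for concave growth laws because phantom nuclei overgrow the real ones. The phantom-free kinetics has so far been treated by truncated correlation series, successive approximations and simulations. Here it is treated without any closure. In one dimension the problem is solved at all times and for every concave growth law: the untransformed fraction is the square of the solution of a linear Volterra equation. In every dimension $D\ge2$ the first two terms of the late-stage expansion of its logarithm are determined for $R\propto t^\alpha$, $0<\alpha<1$. The second term is of order $V_e^{(D-1)/(D+1)}(\ln V_e)^{2/(D+1)}$, where $V_e$ is the extended volume, and its coefficient is explicit for $D=2,3$. It is due to a shell of early nuclei which surrounds each surviving point and forms an asymptotically optimal quantizer of the sphere.

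## 1-Introduction and problem description

Let dots be thrown at random in a $D$-dimensional space, at a constant rate $I_p$ per unit volume. A dot that lands in the untransformed phase is an actual nucleus, and at age $a$ it is a D-sphere of radius $R(a)$. A dot that lands in the transformed phase is a phantom and never grows. The unknown is the untransformed fraction $Q(t)=1-V(t)$.

There are two cases.

1) $R$ is linear or convex. Letting phantoms grow is then harmless, and the KJMA formula [1-3] holds:

$$Q=e^{-V_e},\qquad V_e=I_p\,\omega_D\int_0^tR(a)^D\,da, \tag{1}$$

where $\omega_D$ is the volume of the unit D-sphere.

2) $R$ is concave, as in diffusional growth. A growing phantom could emerge from the nucleus that contains it, so eqn.1 fails.

Case 2) is a central topic of the review by Tomellini and Fanfoni [4], which is the starting point of this work. It has been studied by means of two-sided estimates [5,6], of series in the correlation functions of the actual nuclei [4,7], and of an integral equation that Alekseechkin solved by successive approximations [8]. A recent development of the series method is again truncated at second order [9]. For parabolic growth these methods and computer simulations indicate that eqn.1 misestimates $V$ by less than about 0.02 [4].

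In one dimension, exact solutions are known for instantaneous growth, which is Rényi's parking problem [10,11]. They are also known for an instantaneous change of size [12] and for linear or size-accelerated growth [13]. To our knowledge none is known for diffusional growth, and the asymptotic laws derived below are also new.

Section two gives an exact representation of $Q$. Section three solves the case $D=1$. Section four deals with the late stage for $D\ge2$ and compares the result with the approximations of ref.[4]. The conclusions are followed by an Appendix containing the longer proofs.

## 2-The critical region

The growth law is non-decreasing and concave, with $R(0)=0$. A jump at zero age is allowed. Since the increments of a concave function decrease,

$$R(a+b)\le R(a)+R(b),\qquad R(t-u)-R(s-u)\ge R(t)-R(s)\quad(0\le u\le s\le t). \tag{2}$$

A dot $(\mathbf y,u)$, born at $\mathbf y$ at time $u$, *covers* $(\mathbf x,s)$ if $s>u$ and $|\mathbf x-\mathbf y|<R(s-u)$. The rule of the process is that *a dot is actual if and only if no actual dot covers it*.

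This rule has a unique solution, both for the whole Poisson process and for any subset of it. In fact, the mean number of chains of $k$ dots, each covering the next and the last covering a given point before time $t$, is at most $(I_p\omega_DR(t)^Dt)^k/k!$. Each dot therefore has finitely many ancestors, and its status follows by recursion. This is the usual construction of sequential adsorption [14].

The origin is untransformed at time $t$ when no actual dot lies in Kolmogorov's critical region

$$C=\{(\mathbf x,s):\ 0<s<t,\ |\mathbf x|<R(t-s)\}.$$

Delete all dots in $C$ and apply the rule to the remaining ones born before $t$. Let $A$ be the resulting set of actual dots, and $\Xi$ the space-time region that they cover.

If every deleted dot lies in $\Xi$, then $A$ satisfies the rule for the complete process. It is then the true set of actual dots, and the origin is untransformed. Conversely, if the true set avoids $C$, it satisfies the rule for the reduced process. It then equals $A$, and every dot of $C$ lies in $\Xi$.

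The dots in $C$ are independent of $A$. Hence, for any bounded function $F$ of the actual dots born before $t$,

$$\big\langle F;\ \text{origin untransformed}\big\rangle=\big\langle F(A)\,e^{-I_p|C\setminus\Xi|}\big\rangle, \tag{3}$$

where $|\cdot|$ is the space-time volume. The choice $F=1$ gives $Q$. The screening of $C$ by outside nuclei is also the idea behind ref.[8].

A dot outside $C$, born at time $u$, covers at time $s$ only points with $|\mathbf x|>R(t-u)-R(s-u)$. By eqn.2 it never reaches the core

$$K=\{(\mathbf x,s):\ 0<s<t,\ |\mathbf x|<R(t)-R(s)\}\subseteq C .$$

Consequently

$$Q=e^{-I_p|K|}\big\langle e^{-I_pW}\big\rangle,\qquad W=|C\setminus(K\cup\Xi)|, \tag{4}$$

and

$$e^{-V_e}\le Q\le e^{-\theta V_e},\qquad \theta=|K|/|C|. \tag{5}$$

For $R\propto t^\alpha$ a Beta integral gives

$$\theta=(1+\alpha D)\prod_{j=1}^D\frac{j\alpha}{1+j\alpha}. \tag{6}$$

Estimates of the type of eqn.5 belong to the earlier literature [5,6], and no novelty is claimed for them. The task is to evaluate the average in eqn.4.

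## 3-Exact kinetics in one dimension

### 3.1 The Volterra equation

Let $\varphi(t)$ be the probability that the origin is untransformed at time $t$ when dots are thrown on the positive half-line only. As long as the origin is untransformed, no nucleus on one side covers a point on the other. By the uniqueness used for eqn.3, the origin is untransformed in the complete process exactly when it is untransformed in both half-line processes. These are independent, so

$$Q(t)=\varphi(t)^2 . \tag{7}$$

This decoupling is familiar in sequential adsorption [11]. The further fact needed here is that *the left edges of the actual nuclei never change their order*. If $(y,u)$ and $(y',u')$ are actual and $y<y'$, then at any time $s$ after both births

$$y-R(s-u)\le y'-R(s-u'). \tag{8}$$

For $u\le u'$ this is evident. For $u>u'$ the first dot is not covered by the second, so that $y'-y\ge R(u-u')\ge R(s-u')-R(s-u)$ by eqn.2.

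It follows that, on the half-line, the origin is untransformed at time $t$ if and only if the leftmost actual dot $(y,u)$ born before $t$ has $y\ge R(t-u)$. A dot placed at such a point is the leftmost actual one if and only if three conditions hold.

a) *There is no dot in $(0,y)\times(0,u)$.* Such a dot would have to be a phantom, covered by an actual nucleus centered to the right of $y$. That nucleus would cover $(y,u)$ too.

b) *The process on $(y,\infty)$ has not reached $y$ at time $u$.* Given a), this is the condition for $(y,u)$ to be actual. Its probability is $\varphi(u)$.

c) *There is no dot $(x,s)$ with $u<s<t$ and $0<x\le y-R(s-u)$.* By eqn.8 such a dot is covered by no actual nucleus centered at $y$ or beyond. It would therefore be actual, or be covered by an actual nucleus to the left of $y$.

Conversely, under a)-c) the dot $(y,u)$ is actual and covers every dot on its left.

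The three conditions concern disjoint regions. Those in a) and c) have total area $yt-S(t-u)$, where $S(a)=\int_0^aR(s)\,ds$. Summing over the position of the leftmost dot by the Mecke formula [15, Theorem 4.1], we get

$$\varphi(t)=I_p\int_0^tdu\,\varphi(u)\int_{R(t-u)}^\infty dy\;e^{-I_p[yt-S(t-u)]}.$$

Thus, *for every concave growth law the exact kinetics is $Q=\varphi^2$, where*

$$\varphi(t)=\frac1t\int_0^t\varphi(u)\,e^{-I_p\kappa(t,u)}\,du,\qquad \kappa(t,u)=tR(t-u)-S(t-u). \tag{9}$$

Eqn.9 can be solved explicitly. Let $U_1,U_2,\dots$ be independent and uniform on $(0,1)$, and put $T_0=t$, $T_j=tU_1\cdots U_j$. Iterating $n$ times,

$$\varphi(t)=\Big\langle\varphi(T_n)\exp\Big[-I_p\sum_{j<n}\kappa(T_j,T_{j+1})\Big]\Big\rangle .$$

Now $\kappa\ge0$, $T_n\to0$, and $\varphi(0^+)=1$ by eqn.5. Dominated convergence gives

$$Q(t)=\Big\langle\exp\Big[-I_p\sum_{j=0}^\infty\kappa(T_j,T_{j+1})\Big]\Big\rangle^2 . \tag{10}$$

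The same argument shows that eqn.9 has only one bounded solution with $\varphi(0^+)=1$.

The two classical solutions are recovered as follows. For $R=\mathrm vt$ one has $\kappa=\mathrm v(t^2-u^2)/2$, so the sum telescopes and eqn.1 results. For instantaneous growth to radius $R_0$ (the Tobin model of ref.[4]) one has $\kappa=uR_0$. Eqn.9 becomes $(t\varphi)'=\varphi e^{-I_pR_0t}$, whence Rényi's formula

$$Q=\exp\Big[-2\int_0^{I_pR_0t}\frac{1-e^{-x}}{x}\,dx\Big].$$

### 3.2 Power laws

For $R\propto t^\alpha$, $0<\alpha<1$, one finds $I_p\kappa(t,tu)=\frac12V_e\,k(u)$ with $k(u)=(\alpha+u)(1-u)^\alpha$. Eqn.10 becomes

$$Q=\big\langle e^{-V_eZ/2}\big\rangle^2=\Big[\sum_{n=0}^\infty\frac{\mu_n}{n!}\Big(-\frac{V_e}2\Big)^n\Big]^2,\qquad Z=\sum_{j=0}^\infty(U_1\cdots U_j)^{1+\alpha}k(U_{j+1}), \tag{11}$$

where $\mu_n=\langle Z^n\rangle$. The series converges for every $V_e$ (see Appendix 1).

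The variable $Z$ is distributed as $k(U)+U^{1+\alpha}Z$, with $U$ uniform and independent of $Z$. Taking moments gives $\mu_0=1$ and

$$\mu_n=\Big[1+\frac1{n(1+\alpha)}\Big]\sum_{m=0}^{n-1}\binom nm\mu_m\int_0^1u^{m(1+\alpha)}k(u)^{n-m}\,du . \tag{12}$$

In particular $\mu_1=1$, so *the KJMA formula is the first cumulant of the exact solution*. For parabolic growth $\mu_2=\frac12+\frac{3\pi}{16}$, and

$$-\ln Q=V_e-\frac{3\pi-8}{64}\,V_e^2+O(V_e^3).$$

The second coefficient is about $0.022$, which explains why eqn.1 works well at the early stage. At the late stage, instead (see Appendix 1),

$$Q=\big(1+o(1)\big)\,\frac{4\,e^{-\alpha V_e}}{(1-\alpha^2)^2\,V_e^2}\qquad(V_e\to\infty). \tag{13}$$

For parabolic growth this is $\frac{64}9V_e^{-2}e^{-V_e/2}$.

## 4-The late stage in two or more dimensions

### 4.1 The asymptotic law

From now on time is measured in units of $t$ and length in units of $R(t)$. The growth law becomes $\rho(s)=R(ts)/R(t)$, and the dots have rate $\lambda=I_ptR(t)^D$.

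We assume that $\rho$ is increasing and strictly concave on $[0,1]$, is continuously differentiable on $(0,1]$, and satisfies

$$c_1s^\alpha\le\rho(s)\le c_2s^\alpha\qquad\text{for some }0<\alpha<1\text{ and }c_1,c_2>0 .$$

The limit considered is $\lambda\to\infty$ at fixed $\rho$. For a power law $\rho(s)=s^\alpha$ does not depend on $t$, so this is the limit $t\to\infty$. For other laws it is the limit of high nucleation rate at fixed time.

One known result is required. Let $d=D-1$, and let $\sigma=D\omega_D$ be the area of the unit sphere. For a finite set $P$ of directions define

$$E(P)=\int\operatorname{dist}(\mathbf e,P)^2\,d\mathbf e,\qquad \mathcal E(n)=\min_{\#P\le n}E(P),$$

where the integral runs over the sphere. Zador's quantization theorem on compact manifolds [16,17] states that

$$\lim_{n\to\infty}n^{2/d}\mathcal E(n)=G\equiv q_d\,\sigma^{1+2/d}, \tag{14}$$

where $q_d>0$ is the corresponding limit for the unit cube. It is known that $q_1=1/12$ and $q_2=5/(18\sqrt3)$, the latter being the second moment of the regular hexagon of unit area [16,18].

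The theorem is stated for arc length, whereas we use chord length. The limit is the same: a chord is shorter than its arc, and their ratio is as close to one as desired once a fixed finite net has been added to $P$.

Define

$$B=\frac12\int_0^1\frac{[1-\rho(s)]^D}{\rho(s)}\,ds,\qquad \gamma=\max\Big(2,\frac1\alpha\Big),$$

$$n_*=D\omega_D\left[\frac{2(D+1)\,q_{D-1}B}{(D-1)\,\gamma}\;\frac{\lambda}{\ln\lambda}\right]^{\frac{D-1}{D+1}}. \tag{15}$$

*For every $D\ge2$, as $\lambda\to\infty$,*

$$-\ln Q=\theta V_e+\big(1+o(1)\big)\,\frac\gamma2\,n_*\ln\lambda . \tag{16}$$

The proof also describes the neighborhood of a surviving point. Put

$$\Lambda=\ln\lambda,\qquad \varepsilon=(\Lambda/\lambda)^{1/(D+1)},\qquad \tau=\varepsilon^2\Lambda^3 .$$

Call *shell* the set of $(\mathbf y,u)$ with $u\le\tau$ and $0\le|\mathbf y|-\rho(1-u)\le\tau$. Let $N$ be the number of actual nuclei in the shell, and $P$ the set of their directions.

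*There is a non-random set $\mathcal N$ of $o(n_*)$ directions such that, conditionally on the origin being untransformed,*

$$\frac N{n_*}\to1,\qquad \frac{E(P\cup\mathcal N)}{\mathcal E(\lfloor n_*\rfloor)}\to1\qquad\text{in probability.} \tag{17}$$

A surviving point is thus surrounded by about $n_*$ early nuclei, whose directions form an asymptotically optimal quantizer.

### 4.2 Origin of the second term

Eqns.16,17 are proved in Appendices 2 and 3. The mechanism is the following.

Nuclei born at time zero all over the unit sphere would cover the whole of $C\setminus K$. A finite set $P$ of them leaves gaps, of total volume $W\simeq B\,E(P)$, which must remain free of dots.

Each nucleus of the shell is itself improbable. It must be born within a time of order $\varepsilon^2$ to screen efficiently. It must also be born within a time of order $\varepsilon^{1/\alpha}$ of its neighbors, or one of them would be a phantom. The stricter condition prevails, and the cost per nucleus in $-\ln Q$ is

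$$L=\frac{\gamma\ln\lambda}{D+1}.$$

The total cost of $n$ nuclei is then

$$Ln+\lambda BG\,n^{-2/d}=Ln_*\,f(n/n_*),\qquad f(x)=x+\frac d2\,x^{-2/d}. \tag{18}$$

The equality in eqn.18 follows from the definition of $n_*$. The function $f$ has its only minimum at $x=1$, and $Ln_*f(1)=\frac\gamma2n_*\ln\lambda$.

Diffusional growth, $\alpha=1/2$, is the border between two regimes. Only for smaller exponents does the correlation among the nuclei of the shell affect the coefficient in eqn.16.

### 4.3 Parabolic growth and comparison with the series

For a power law,

$$\lambda=\frac{(1+\alpha D)V_e}{\omega_D},\qquad B=\frac{D!\;\Gamma(1/\alpha-1)}{2\alpha\,\Gamma(1/\alpha+D)} .$$

At $\alpha=1/2$ one has $\theta=B=1/(D+1)$ and $\gamma=2$. Eqns.13,16 give

$$D=1:\quad-\ln Q=\frac{V_e}2+2\ln V_e-\ln\frac{64}9+o(1), \tag{19a}$$

$$D=2:\quad-\ln Q=\frac{V_e}3+\big(1+o(1)\big)\Big(\frac{4\pi^2}3\Big)^{1/3}V_e^{1/3}(\ln V_e)^{2/3}, \tag{19b}$$

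$$D=3:\quad-\ln Q=\frac{V_e}4+\big(1+o(1)\big)\Big(\frac{25\pi}{6\sqrt3}\Big)^{1/2}(V_e\ln V_e)^{1/2}. \tag{19c}$$

The ratio of the true untransformed fraction to the KJMA one therefore diverges exponentially. This is compatible with the small absolute error reported in ref.[4], because both quantities tend to zero.

Neither of the approximation schemes of ref.[4] reproduces this behavior.

The impingement-factor equation $dV/dV_e=(1-V)^\eta$ gives eqn.1 for $\eta=1$, algebraic decay for $\eta>1$, and completion at finite $V_e$ for $\eta<1$.

As for the $g$-series (eqn.12a of ref.[4]), in the superposition approximation $g_m$ is a sum, over connected graphs, of products of hard-core Mayer functions. It is bounded, and it vanishes unless all $m$ dots lie within a distance $(m-1)R(t_{\max})$ of the first one, $t_{\max}$ being the latest birth time. By eqn.5 the actual nucleation rate $I_pQ$ decays faster than any power of time, as does its KJMA approximation. The $m$-th term is hence $O(R(t)^D)$, whereas $-\ln Q$ is of order $tR(t)^D$. No finite truncation gives even the order of magnitude of $-\ln Q$ at late times.

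Eqn.16 is a limit law and should not be used as a fitting formula. The $o(1)$ term has not been quantified, and the convergence is slow. For instance, the two terms of eqn.19c exceed the bound $V_e$ of eqn.5 up to $V_e\approx50$.

## 5-Conclusions

The kinetics with concave growth laws has been studied in terms of actual nuclei, with no closure of the correlation functions. In summary:

1. In one dimension eqns.9,10 give the exact kinetics at all times and for every concave growth law. They contain the KJMA and Rényi formulas as special cases. For power laws they yield an everywhere convergent series and the late-stage law with its prefactor.

2. For $D\ge2$, eqn.16 gives the first two terms of $-\ln Q$. The coefficient of the second is fixed by optimal quantization of the sphere, and it is explicit in two and three dimensions.

3. A point survives to the late stage because it is screened by a shell of early nuclei, whose number and arrangement obey eqn.17.

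A closed solution valid at all times for $D\ge2$ has not been obtained.

## Appendix

### *1-Convergence of eqn.11 and derivation of eqn.13*

Since $k\le2$, we have $Z\le2(1+Y)$ with $Y=\sum_{j\ge1}U_1\cdots U_j$. These products form a Poisson process of density $1/u$ on $(0,1)$. Therefore

$$\langle e^{zY}\rangle=\exp\int_0^1\frac{e^{zu}-1}u\,du<\infty$$

for every real $z$, and the series in eqn.11 always converges.

Let $x=V_e/2$ and $\psi(x)=e^{\alpha x}\varphi$. For $D=1$ eqn.6 gives $\theta=\alpha$, so $\psi\le1$ by eqn.5. Also $\psi(0^+)=1$. Eqn.9 reads

$$\psi(x)=\int_0^1\psi(xu^{1+\alpha})\,e^{-x\chi(u)}\,du,\qquad \chi(u)=k(u)+\alpha u^{1+\alpha}-\alpha. \tag{A1}$$

From $(1-u)^\alpha\ge1-u$ and $u^{1+\alpha}\ge u^2$ we get $\chi(u)\ge(1-\alpha)u(1-u)$. Hence $\psi(x)=O(1/x)$. Inserting this estimate in eqn.A1, the range $u>1/2$ contributes $O(1/x^2)$.

In the range $u<1/2$ put $u=v/x$. The integrand is bounded by $e^{-(1-\alpha)v/2}$. At fixed $v$ we have $x\chi(v/x)\to(1-\alpha^2)v$ and $\psi(v^{1+\alpha}x^{-\alpha})\to1$. Dominated convergence gives $x\psi(x)\to1/(1-\alpha^2)$, which is eqn.13.

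### *2-Upper bound on $Q$*

In the reduced units eqn.4 reads $Q=e^{-\theta V_e}\langle e^{-\lambda W}\rangle$. We write $X\asymp X'$ when the ratio stays between two positive constants. The following relations are used throughout:

$$\lambda\varepsilon^{d+2}=\Lambda,\qquad n_*\asymp\varepsilon^{-d},\qquad Ln_*\asymp\lambda\varepsilon^2,\qquad L=(1+o(1))\,\gamma\ln(1/\varepsilon).$$

All $o(\cdot)$ terms are non-random. Here $N$ and $P$ refer to the set $A$ of section 2.

Let $r_0=\varepsilon\Lambda$, and let $\mathcal N$ be a maximal set of directions at mutual distance at least $r_0$. Every direction lies within $r_0$ of $\mathcal N$. The number of its elements is $M\asymp r_0^{-d}$, so $M\to\infty$ and $M=o(n_*)$. The addition of such a net is a standard device in quantization theory [16].

*a) The unscreened volume.* A point of $C\setminus K$ at time $s$ has the form $z\mathbf e$, with

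$$z=1-\rho(s)+\xi,\qquad 0\le\xi<w(s)\equiv\rho(s)+\rho(1-s)-1 .$$

By strict concavity $w>0$ on $(0,1)$. A dot outside $C$ has the form $(r\mathbf n,u)$, with $r=\rho(1-u)+h$ and $h\ge0$.

Put $p=\rho(s-u)$. If the dot covers the point, then

$$rz\,|\mathbf e-\mathbf n|^2<p^2-(r-z)^2\le2\rho(s)\,(p-r+z).$$

Moreover $p-r+z=\xi-h-\ell$, where

$$\ell=\int_0^u[\rho'(s-v)-\rho'(1-v)]\,dv\ge0 .$$

Since $r\ge1-u$ and $z\ge1-\rho(s)$, covering requires

$$\xi>h+\ell+(1-u)\,b(s)\,|\mathbf e-\mathbf n|^2,\qquad b(s)=\frac{1-\rho(s)}{2\rho(s)}. \tag{A2}$$

Fix a small $\beta>0$ and take $\beta\le s\le1-\beta$. Then $\ell\ge a_\beta u$, with

$$a_\beta=\inf_{0<x\le1-\beta}\,[\rho'(x)-\rho'(x+\beta)].$$

This constant is positive, because the bracket is continuous, positive, and divergent as $x\to0$.

A dot which is not in the shell has $h>\tau$ or $u>\tau$. By eqn.A2 it covers only points with $\xi>\min(1,a_\beta)\tau$. Since $r_0^2=\tau/\Lambda$, for large $\lambda$ both this threshold and $w(s)$ exceed $b(s)r_0^2$ on the whole range of $s$. Applying eqn.A2 also to the dots of the shell, we see that all points with

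$$0\le\xi<(1-\tau)\,b(s)\operatorname{dist}(\mathbf e,P\cup\mathcal N)^2$$

belong to $C\setminus(K\cup\Xi)$.

The volume element is $z^d\,d\xi\,d\mathbf e\,ds$, and $\int_0^1(1-\rho)^d\,b\,ds=B$. As $\beta$ is arbitrary,

$$W\ge(1-o(1))\,B\,E(P\cup\mathcal N)\ge(1-o(1))\,BG\,(N+M)^{-2/d}. \tag{A3}$$

The last step uses eqn.14. It is uniform in $N$ because $M\to\infty$.

*b) The number of nuclei in the shell.* Divide the shell into $M$ cells according to the nearest direction of $\mathcal N$. All radii in the shell lie between $1-\tau$ and $1+\tau$, so two dots of one cell are at most $3r_0$ apart for large $\lambda$. If both are actual, $\rho(|u-u'|)\le3r_0$. Their birth times thus differ by at most

$$\Delta=\min\big\{\tau,\ (3r_0/c_1)^{1/\alpha}\big\}.$$

Let $N_j$ be the largest number of dots of cell $j$, actual or not, born within a time interval of length $\Delta$. The $N_j$ are independent, and $N\le\sum_jN_j$.

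At any time the section of a cell has volume $O(r_0^d\tau)$, and $\lambda r_0^d\tau=\Lambda^{d+4}$. The mean number of dots in a cell is therefore $O(\Lambda^{d+4}\tau)$, which is less than one for large $\lambda$. The mean number born in a given interval of length $\Delta$ is at most $\nu=\text{const}\cdot\Lambda^{d+4}\Delta$, and

$$\ln(1/\nu)=(1+o(1))L .$$

Counting the $k$-tuples made of one dot and of $k-1$ dots born in the following interval, we get $\Pr(N_j\ge k)\le\nu^{k-1}$. With $\zeta=1/(2\nu)$ this implies $\langle\zeta^{N_j}\rangle\le1+2\zeta\le3\zeta$. By Markov's inequality,

$$\Pr(N+M=m)\le3^M\zeta^{2M-m}=\exp\big[-(1+o(1))Lm+o(Ln_*)\big]. \tag{A4}$$

*c) Summation.* Eqns.18, A3 and A4, together with $f\ge1$, give uniformly in $m\ge M$

$$\big\langle e^{-\lambda W};\,N+M=m\big\rangle\le\exp\big[-(1-o(1))\,Ln_*f(m/n_*)\big]. \tag{A5}$$

Consider any set $\mathcal M$ of values of $m$ on which $f(m/n_*)\ge f_0$. For every $\delta\in(0,1)$ we have on this set

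$$f(m/n_*)\ge(1-\delta)f_0+\delta m/n_* .$$

Furthermore $\sum_{m\ge1}e^{-\delta Lm/2}\le1$ for large $\lambda$. Since $\delta$ is arbitrary,

$$\big\langle e^{-\lambda W};\,N+M\in\mathcal M\big\rangle\le\exp\big[-(1-o(1))\,f_0\,Ln_*\big]. \tag{A6}$$

Taking all values of $m$ and $f_0=f(1)$ gives the required upper bound.

### *3-Lower bound on $Q$ and derivation of eqn.17*

*a) The directions.* Fix a small $\delta>0$ and start from an optimal set of $\lfloor n_*\rfloor$ directions. Add a maximal $(\varepsilon/\delta)$-separated set, which has $O(\delta^dn_*)$ elements. From the union extract a maximal $\delta\varepsilon$-separated subset $P_0$.

The extraction increases the distance from any direction to the set by at most $\delta\varepsilon$. Since $\mathcal E(\lfloor n_*\rfloor)\asymp\varepsilon^2$, for large $\lambda$

$$\#P_0\le(1+O(\delta))\,n_*,\qquad \operatorname{dist}(\mathbf e,P_0)\le\frac{2\varepsilon}\delta,\qquad E(P_0)\le(1+O(\delta))\,G\,n_*^{-2/d}. \tag{A7}$$

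The constants in $O(\delta)$ do not depend on $\delta$ or $\lambda$. The other error terms below are taken at fixed $\delta$.

*b) The screening event.* Put $u_0=\varepsilon^\gamma/\Lambda$. To each $\mathbf n_0\in P_0$ attach the box

$$u<u_0,\qquad 1<|\mathbf y|<1+\frac{\varepsilon^2}\Lambda,\qquad \Big|\frac{\mathbf y}{|\mathbf y|}-\mathbf n_0\Big|<\frac\varepsilon\Lambda .$$

For large $\lambda$ the boxes are disjoint, and they lie outside $C$. Let $\mathcal G$ be the event that each box holds exactly one dot, and that no other dot outside $C$ lies in the layer $u<u_0$, $\big||\mathbf y|-1\big|<2\varepsilon$.

The mean number of dots in a box is $\asymp u_0\Lambda^{-d}=e^{-(1+o(1))L}$. The mean number in the layer is $O(\lambda\varepsilon^3)=o(Ln_*)$. Therefore

$$\Pr(\mathcal G)\ge\exp\big[-(1+O(\delta)+o(1))\,Ln_*\big]. \tag{A8}$$

On $\mathcal G$, each selected dot is at distance at least $\delta\varepsilon/2$ from every other dot outside $C$ born before $u_0$. Since $\gamma\alpha\ge1$, we have $\rho(u_0)=o(\varepsilon)$. All selected dots therefore belong to $A$.

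*c) The unscreened volume on $\mathcal G$.* Put $s_0=(\varepsilon\Lambda)^{1/\alpha}$. Since $w\le\rho$ and $\alpha<1$, the times $s<s_0$ contribute to $W$ at most $\sigma s_0\rho(s_0)=o(\varepsilon^2)$.

For $s\ge s_0$ and a direction $\mathbf e$, take the selected dot $(r\mathbf n,u)$ attached to the nearest point of $P_0$. The angle between $\mathbf e$ and $\mathbf n$ is

$$\vartheta=\operatorname{dist}(\mathbf e,P_0)+o(\varepsilon)=O(\varepsilon).$$

By concavity $p=\rho(s-u)$ satisfies $0\le\rho(s)-p\le u\rho(s)/s$. Moreover $u_0/s_0\to0$ and $\rho(s)\ge c_1\varepsilon\Lambda$. Hence $p/\rho(s)\to1$ and $\vartheta/p\to0$, uniformly in $s$ and $\mathbf e$.

Along the direction $\mathbf e$ the nucleus covers the radii between

$$z_\pm=r\cos\vartheta\pm\sqrt{p^2-r^2\sin^2\vartheta}.$$

For large $\lambda$ we have $z_+>1$. The unscreened part of $C\setminus K$ on this ray therefore has length at most $\xi_0=z_--[1-\rho(s)]$.

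Expand the square root and use $r-1=o(\varepsilon^2)$ and $u_0=o(\varepsilon^2)$. This gives, uniformly,

$$\xi_0=b(s)\operatorname{dist}(\mathbf e,P_0)^2+o(\varepsilon^2)\,\big(s^{-\alpha}+s^{\alpha-1}\big).$$

Also $\xi_0=O(\varepsilon/\Lambda+u_0/s_0)\to0$ uniformly. Both $s^{-\alpha}$ and $s^{\alpha-1}$ are integrable, so

$$W\le\int_{s_0}^1ds\int d\mathbf e\;[1-\rho(s)+\xi_0]^d\,\xi_0+o(\varepsilon^2)\le B\,E(P_0)+o(\varepsilon^2). \tag{A9}$$

Combining eqns.18 and A7-A9, and letting $\delta\to0$ after $\lambda\to\infty$,

$$\big\langle e^{-\lambda W}\big\rangle\ge\exp\big[-(1+o(1))\,f(1)\,Ln_*\big]. \tag{A10}$$

Eqns.A6 and A10 prove eqn.16.

*d) The shell.* By eqn.3, given that the origin is untransformed, an event $\mathcal H$ concerning the actual nuclei has probability

$$\frac{\langle e^{-\lambda W};\,\mathcal H\rangle}{\langle e^{-\lambda W}\rangle},$$

where $\mathcal H$ is evaluated on $A$. Fix $\delta>0$.

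For the event $|(N+M)/n_*-1|>\delta$, eqn.A6 holds with a constant $f_0>f(1)$. By eqn.A10 the ratio tends to zero. Since $M=o(n_*)$, the first limit in eqn.17 follows.

For the event $E(P\cup\mathcal N)>(1+\delta)\,\mathcal E(N+M)$, the last member of eqn.A3 gains a factor $1+\delta$. Eqns.A5, A6 then hold with $f$ replaced by

$$x+(1+\delta)\,\frac d2\,x^{-2/d},$$

whose minimum exceeds $f(1)$. The ratio again tends to zero. Since $E(P\cup\mathcal N)\ge\mathcal E(N+M)$ always holds, the second limit in eqn.17 follows from the first and from eqn.14.
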